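\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ox}{\otimes}
\newcommand{\Vd}{\Vdash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bx}{\mathbin{\square}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sep}{sep}

\begin{document}

\title{The speed of message passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A concurrent program which is a proof of linear logic cannot deadlock,
because its processes always form a tree. We determine how much parallel
time this costs. For every network of bounded degree and treewidth $w$,
the best latency with which a proof in the logic of message passing can
carry its traffic is $\Theta(1+\log w)$. If channel passing is nested at
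most $d$ deep it is $\Theta(w^{1/(d+1)})$. These bounds are
unconditional. Over a long computation the depth of nesting behaves like
a dimension of space: for $D\ge2$, the $D$-dimensional mesh can be run
with constant slowdown, without repeating any work, precisely when
$d\ge D$. On expanders the full cost is paid even in the long run.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much parallelism does a concurrent program give up by being a proof?
Cockett and Pastro~\cite{CP}, following Abramsky~\cite{A} and Bellin and
Scott~\cite{BS}, described a logic whose proofs are message passing
programs. It underlies the language CaMPL~\cite{CaMPL} and is a close
relative of the session calculi of Caires and Pfenning~\cite{CPf} and
Wadler~\cite{W}. They expected a proof system to impose a discipline on
programs in return for guarantees such as freedom from deadlock. The
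discipline is easy to state. A cut joins two programs along exactly one
channel, and so the running processes always form a tree. Most of the
networks one wants to program, such as rings, meshes, and expanders, are
not trees.

This restriction has mostly been studied by asking what can be expressed.
Dardha and P\'erez~\cite{DP} and Toninho and Yoshida~\cite{TY} showed that
it excludes deadlock free networks which other type systems accept. Such a
network can be brought into the logic by sending its traffic through one
central process, the medium of~\cite{CPe} or the arbiter of~\cite{CLMSW}.
That process is sequential, so one round of a network with $n$ nodes takes
time at least proportional to $n$. The alternative has been to change the
logic so that it permits cycles~\cite{DG,HP}. Das, Hoffmann, and
Pfenning~\cite{DHP} have shown how to bound the parallel time of a given
proof. We ask how fast the \emph{best} proof for a given network can be.

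The answer depends on channel passing, which in this logic is done by the
tensor and the par. Consider two processes joined by a channel $\alpha$.
If only values travel along $\alpha$, then in $t$ steps at most $t$ values
get across. Now let the sender have $t$ helpers, on channels
$\gamma_1,\dots,\gamma_t$, each with $t$ values to offer. For
$i=1,\dots,t$ the two processes do the following.
\begin{center}
\begin{tabular}{l@{\qquad}l}
\emph{sender} & \emph{receiver}\\
fork $\alpha$ as & split $\alpha$ as $\beta,\alpha$;\\
\quad $\mid\beta\to\beta=\gamma_i$ & plug a new reader to $\beta$;\\
\quad $\mid\alpha\to$ continue & continue
\end{tabular}
\end{center}
Then $t^2$ values get across in $O(t)$ steps, although the processes form
a tree throughout. Passing channels which themselves pass channels gives
$t^3$, and so on. We call the depth of this nesting the \emph{order} of a
proof.

Our first theorem says that this is the only way to gain bandwidth, and
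that the gain can always be used in full. For \emph{every} graph of
bounded degree and treewidth $w$, the least time in which a proof can
deliver one message along each edge is
\[
\Theta\big(w^{1/(d+1)}\big)\ \text{ at order $d$},\qquad
\Theta(1+\log w)\ \text{ at unrestricted order}.
\]
Thus the logic costs only a constant factor exactly for networks of
bounded treewidth. It never costs more than a logarithm, which is
exponentially better than a central process. Moreover each order is
polynomially faster than the one below, for tasks whose external channels
carry nothing but values. The lower bound allows any number of processes
and any computation on the messages.

Our second theorem concerns a network which runs for a long time without
having to answer to the outside world in each round. A proof may then let
one region run ahead of another and so hide the latency. On expanders
nothing can be hidden. On the $D$-dimensional mesh, $D\ge2$, there is a
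sharp threshold: the slowdown is constant for $d\ge D$, polylogarithmic
for $d=D-1$, and polynomial for $d<D-1$. In particular, any network laid
out in three-dimensional space with bounded density and bounded wire
length runs with constant slowdown as a proof of order three, and order
two is not enough. The proofs we construct never inspect or copy a
message. They therefore respect the decision of~\cite{CP} to let messages
come from an arbitrary monoidal category.

We know of no earlier bounds of this kind, but there are several
precedents in other settings. Sangiorgi~\cite{S} separated the orders of a
typed $\pi$-calculus by the behaviours they can exhibit. Terui~\cite{T}
related the depth of the cut formulas in a proof net to the depth of
Boolean circuits. Pippenger~\cite{P} found a logarithmic price for a
sequential discipline, the absence of assignment. Slowdown is the usual
measure when one fixed network emulates another, and Koch et
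al.~\cite{K} obtained constant slowdown for meshes on butterflies using
redundant computation.

We also borrow several techniques. Counting the bits which cross a cut goes
back to Thompson~\cite{Th}. We factor permutations as Bene\v s
did~\cite{B}, and pipeline operations on trees in the manner of Blelloch
and Reid-Miller~\cite{BR}. The tiles of Section~\ref{sec-long} iterate the
skewing of Lamport~\cite{L} and of Irigoin and Triolet~\cite{IT}, and the
last lower bound is in the spirit of coarse differentiation~\cite{EFW}.

\paragraph*{Outline of the paper.}
Section~\ref{sec-logic} gives the logic a clock and states the two
theorems. Section~\ref{sec-sep} shows that every short stretch of a run
has small separators, which is the source of all the lower bounds.
Section~\ref{sec-perm} constructs proofs which permute messages at the
matching speed, and completes the first theorem. Section~\ref{sec-long}
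proves the second.

\section{The logic and its clock}\label{sec-logic}

\subsection{A term calculus}

The logic has two tiers. The lower tier is a sequential language of
messages. It has types $A,B,\dots$, a unit type $I$, and operations which
take several messages to several messages. Messages are used linearly, so
they can be copied or discarded only if there are operations which do so.
The upper tier has the types
\[
X,Y::=\top\mid\bot\mid A\circ X\mid A\bullet X\mid X\ox Y\mid X\oplus Y.
\]
As in~\cite{CP}, $\oplus$ is the par, and $\top$ and $\bot$ are the units
of $\ox$ and $\oplus$. The dual $X^*$ exchanges $\top$ with $\bot$,
$\circ$ with $\bullet$, and $\ox$ with $\oplus$.

A judgement $s::\Phi\Vd\Gamma$ says that the term $s$ has messages $\Phi$
and channels $\Gamma$. The rules are in Figure~\ref{fig-rules}. In
addition a term may begin with a \emph{local step}, which applies one
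operation, branches on a message of coproduct type, or creates or drops a
message of type $I$. This is the calculus of~\cite{CP} without primitive
processes, with two conventions taken from~\cite{W}: sequents are
one-sided, input channels having been dualised, and the identity is
available at every type.

\begin{figure}
\[
\renewcommand{\arraystretch}{2.7}
\begin{array}{rc@{\qquad}rc}
\text{id}&\dfrac{}{\alpha=\beta::\ \Vd\alpha:X,\beta:X^*}&
\text{end}&\dfrac{}{\alpha[\;]::\ \Vd\alpha:\top}\\
\text{put}&\dfrac{s::\Phi\Vd\Gamma,\alpha:X}
 {\alpha[x]\cdot s::\Phi,x:A\Vd\Gamma,\alpha:A\circ X}&
\text{get}&\dfrac{s::\Phi,x:A\Vd\Gamma,\alpha:X}
 {\alpha\la x\ra\cdot s::\Phi\Vd\Gamma,\alpha:A\bullet X}\\
\text{split}&\dfrac{s::\Phi\Vd\Gamma,\beta:X,\gamma:Y}
 {\alpha\la\beta,\gamma\ra\cdot s::\Phi\Vd\Gamma,\alpha:X\oplus Y}&
\text{close}&\dfrac{s::\Phi\Vd\Gamma}
 {\alpha\la\;\ra\cdot s::\Phi\Vd\Gamma,\alpha:\bot}\\
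\text{fork}&\multicolumn{3}{c}{
 \dfrac{s::\Phi\Vd\Gamma,\beta:X\qquad s'::\Phi'\Vd\Gamma',\gamma:Y}
 {\alpha[\beta\mapsto s,\ \gamma\mapsto s']::
  \Phi,\Phi'\Vd\Gamma,\Gamma',\alpha:X\ox Y}}\\
\text{cut}&\multicolumn{3}{c}{
 \dfrac{s::\Phi\Vd\Gamma,\alpha:X\qquad s'::\Phi'\Vd\Gamma',\alpha:X^*}
 {s\;;_\alpha s'::\Phi,\Phi'\Vd\Gamma,\Gamma'}}
\end{array}
\]
\caption{Term formation rules}\label{fig-rules}
\end{figure}

\subsection{The order of a proof}

Put $\ord\top=\ord\bot=0$ and $\ord(A\circ X)=\ord(A\bullet X)=\ord X$,
and let
\[
\ord(X\ox Y)=\ord(X\oplus Y)=\max\{\ord X,\ \ord Y,\ 1+\min(\ord X,\ord Y)\}.
\]
This is the Strahler number of the syntax tree of the type. The types of
order $0$ are those which pass no channels. A session which passes any
number of channels of order less than $d$ has order at most $d$.
Conversely, if a tensor or par has order at most $d$, then so have both
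its components, and one of them has order at most $d-1$.

The \emph{order} of a term is the largest order of a type in its
derivation. Throughout, $d\in\{0,1,2,\dots,\infty\}$, and ``of order $d$''
means of order at most $d$.

\subsection{Running a proof}

A \emph{state} is a finite tree whose vertices are processes, that is,
terms whose message variables have been given values, and whose edges are
channels. A \emph{program} is a term of type $\Vd\omega:\top$. It starts
as a single process, with the far end of $\omega$ attached to a vertex
which never acts.

A process $\alpha=\beta$ is a \emph{forwarder}. A \emph{connection} is a
path in the tree whose inner vertices are forwarders and whose two ends
are not. In one \emph{tick} all of the following happen at once.
\begin{enumerate}[(i)]
\item Each process which begins with a cut becomes two processes joined
by a new channel.
\item Each process which begins with a local step performs it.
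\item If both ends of a connection begin with an action on it, then they
\emph{communicate}. A put and a get transfer one message. A fork and a
split double every channel and forwarder of the connection, and the
forking process becomes two. An end and a close remove the ending process
and the channels and forwarders of the connection.
\end{enumerate}
The steps in (iii) are the principal cut reductions, with identities
treated as renamings. The result of a tick is again a tree, and the run is
deterministic. ``Time $\tau$'' means after $\tau$ ticks.

Each process has zero, one, or two \emph{children} in the next state, and
each channel has zero, one, or two \emph{successors}. Anything idle has
exactly one. The ends of a successor of a channel are children of the ends
of that channel.

Notice that a process does one thing at a time. This is what distinguishes
running a program from normalising a proof net, or from the delayed
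actions of~\cite{KMP}, and our lower bounds depend on it. They do not
depend on outputs being synchronous. As in~\cite{DHP}, a buffered put is
the term $s[\beta/\alpha]\;;_\beta(\alpha[x]\cdot\alpha=\beta)$, and a
buffered fork is written likewise with two cuts. This takes a bounded
number of ticks and does not change the order.

\subsection{Latency and slowdown}

Let $G$ be a finite graph with at least one edge and with degrees at most
$\Delta$. Write $w(G)$ for its treewidth plus one. We use the following
description of it. Let $\sep(G)$ be the least $k$ such that, for every
set $U$ of vertices, one can delete at most $k$ vertices so that no
remaining component contains more than $|U|/2$ members of $U$.
Then~\cite[Section~5]{HW}
\begin{equation}\label{eq-sep}
\sep(G)\le w(G)\le2\sep(G).
\end{equation}
Taking minors does not increase $w$, and deleting a vertex lowers it by at
most one.

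Our first task is to carry the traffic of $G$ in real time. Here message
types are sets and every function is an operation. Fix a set $W$ of
$q\ge2$ \emph{words}. For a vertex $v$ of degree $\delta$, let $X_v$ be the
type which gets $\delta$ words and then puts $\delta$ words, one for each
neighbour, does this for $T$ rounds, and ends in $\bot$. A $T$-round
\emph{router} for $G$ is a term of type
\[
\Vd(\alpha_v:X_v)_{v\in V(G)},\ \omega:\top
\]
which in each round delivers to $u$ the word which $v$ supplied for $u$,
for all adjacent $u$ and $v$. We require that every message type which
occurs in a channel type has at most $q$ elements, so that one
communication carries at most one word. Plugging a process into each
$\alpha_v$ turns a router into a network with the topology of $G$.

To time a router, attach to each $\alpha_v$ a \emph{client}, a leaf which
puts prescribed words and gets the answers. The router has \emph{latency}
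$t$ if there is a time $t_0$ such that, whatever the words, if the clients
are held back from round $i$ until time $t_0+(i-1)t$, then they have all
finished it by time $t_0+it$. Thus any amount of preparation is allowed.
Let $\lambda_d(G)$ be the least $t$ such that for every $T$ there is a
$T$-round router of order $d$ and latency $t$. Finally, for $w\ge1$ put
\[
\rho_d(w)=\min\{h\,w^{1/h}: h\in\mathbb N,\ 1\le h\le d+1\}.
\]
For fixed finite $d$ this is $\Theta(w^{1/(d+1)})$, while
$\rho_\infty(w)=\Theta(1+\log w)$. Also $\rho_d(cw)\le c\rho_d(w)$ for
$c\ge1$.

\begin{theorem}\label{thm-latency}
For every $G$ and $d$ we have $\lambda_d(G)=\Theta(\rho_d(w(G)))$, with
constants which depend only on $\Delta$.
\end{theorem}

Our second task is to perform the whole computation of $G$. The
\emph{circuit} $C(G,T)$ has a gate $g_{v,i}$ for each vertex $v$ and each
round $1\le i\le T$. It has a wire from $g_{v,i}$ to $g_{u,i+1}$ whenever
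$u$ is equal or adjacent to $v$. Messages now come from the free symmetric
monoidal category with one atomic type for each wire and one operation for
each gate. An \emph{implementation} is a program which transmits only
atomic and unit messages and whose run applies each gate exactly once.
Thus the gates are black boxes, and nothing is copied or recomputed. Let
$S_d(G,T)$ be the least time by which an implementation of order $d$ can
have applied all the gates. The \emph{slowdown} is
\[
\sigma_d(G)=\limsup_{T\to\infty}S_d(G,T)/T\ \ge\ 1.
\]

A graph with $n$ vertices is an \emph{$\varepsilon$-expander}, where
$0<\varepsilon\le1$, if every set $U$ of at most $n/2$ vertices has at
least $\varepsilon|U|$ neighbours outside itself. The \emph{mesh} $[L]^D$
is the cartesian product of $D$ paths with $L\ge2$ vertices each.

\begin{theorem}\label{thm-slow}\leavevmode
\begin{enumerate}[\upshape(a)]
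\item For every $G$ we have $\sigma_d(G)=O(\rho_d(w(G)))$. For an
$\varepsilon$-expander with $n$ vertices,
$\sigma_d(G)=\Theta(\rho_d(n))$. The constants depend only on $\Delta$ and
$\varepsilon$.
\item For $D\ge2$, with constants which depend only on $D$,
\[
\sigma_d([L]^D)=\begin{cases}
\Theta(1)&\text{if }d\ge D,\\
(\log L)^{\Theta(1)}&\text{if }d=D-1,\\
\Theta\big(L^{D/(d+1)-1}\big)&\text{if }d<D-1.
\end{cases}
\]
In the middle case the precise bounds are
$\Omega((\log L)^{1/(2D+2)})$ and $O((\log L)^3)$.
\end{enumerate}
\end{theorem}

\section{Separating a run}\label{sec-sep}

A state is a tree, so it can be separated at one process. This is not
enough to separate a run. That process may hold any number of channels,
and in $t$ ticks it may share them out among $2^t$ descendants. We shall
follow just one of these descendants and merge the rest into the pieces
around it.

\subsection{The bandwidth of a channel}

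Put
\[
b_d(t)=\sum_{i=1}^{d+1}\binom ti,\qquad b_{-1}(t)=0.
\]
Then $b_d(0)=0$ and, by Pascal's rule,
\begin{equation}\label{eq-pascal}
b_d(t)=1+b_d(t-1)+b_{d-1}(t-1)=\sum_{i=1}^t\big(1+b_{d-1}(t-i)\big).
\end{equation}

\begin{lemma}\label{lem-band}\leavevmode
\begin{enumerate}[\upshape(a)]
\item Over $t$ ticks a channel of order $d$ and its iterated successors
number at most $b_d(t)$, counting those present at the start of each tick.
\item For finite $d$ we have $b_d(t)\le t^{d+1}$.
\item If $1\le w\le c\,b_d(t)$ with $c\ge1$, then $\rho_d(w)\le ect$.
\end{enumerate}
\end{lemma}

\begin{proof}
A channel of order $d$ has at most two successors, and if it has two then
one has order $d-1$. So (a) follows from~\eqref{eq-pascal} by induction.
For (b), every non-empty set with at most $d+1$ elements is the image of a
$(d+1)$-tuple. For (c) take $h=\min(d+1,t)$. Then $b_d(t)\le(et/h)^h$, and
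so $hw^{1/h}\le ect$.
\end{proof}

\subsection{The thread and the groups}\label{sec-thread}

Fix a \emph{period} of $t\ge1$ consecutive ticks in a run of order $d$,
and let $K$ be the state at its start. An \emph{occurrence} is a process
in one of the $t+1$ states of the period. Suppose that the occurrences
have non-negative weights with sum $1$, and that forwarders have weight
$0$.

We choose one line of descent, the \emph{thread}, and sort all other
occurrences into \emph{groups}. When a process is put into a group, all
its descendants go with it. Groups may later merge. Certain channels are
marked \emph{main} or \emph{minor}, and the following is kept true.
\begin{quote}
$(*)$ Every group has weight at most $1/2$. Every channel is main, or
minor, or has both ends in one group. Every main channel joins the thread
to a group, and different main channels lead to different groups.
\end{quote}

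Give each vertex of $K$ the weight of itself and its descendants. As $K$
is a tree, it has a vertex whose removal leaves components of weight at
most $1/2$. The thread starts at this vertex, the components are the
groups, and the channels of the vertex are main. After each tick we update
as follows.
\begin{enumerate}[(1)]
\item Successors of minor channels are minor, and the sole successor of a
main channel is main. If a main channel has two successors, then one of
order $d-1$ becomes minor and the other main.
\item If the thread has no child it stops, and if it has one it continues
there. Suppose that it has two. For each child take the child, its
descendants, and the groups to which it holds main channels. These two
sets are disjoint by $(*)$, so the lighter has weight at most $1/2$. It
becomes a single group, and the main channels inside it lose their mark.
The thread continues with the other child. If the step was a cut, then the
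new channel, which leads to the new group, is main.
\item If the thread has reached a forwarder, then this forwarder and its
descendants become a group of weight $0$, its two channels become minor,
and the thread stops. This rule also applies at the start.
\end{enumerate}
The update preserves $(*)$: a channel inside a group has its successors
inside that group, and the same is true of a channel created by a cut
inside a group.

Call a channel \emph{watched} at a tick if, at the start of that tick,
either it is minor, or it is main and the thread begins with an action on
it.

\begin{lemma}\label{lem-thread}
If a channel carries a communication at some tick, then it is watched at
that tick or has both ends in one group. The number of pairs consisting of
a tick and a channel watched at it, plus the number of local steps of the
thread, is at most $3b_d(t)$.
\end{lemma}

\begin{proof}
The thread is never a forwarder, so a main channel carries a communication
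only when the thread acts on it. With $(*)$ this gives the first claim.

At tick $i$ the thread contributes at most one watched main channel or
local step. It also creates at most one new minor channel by rule (1).
That channel has order $d-1$, so by Lemma~\ref{lem-band} it and its
successors contribute at most $b_{d-1}(t-i)$. By~\eqref{eq-pascal} the
total is at most $b_d(t)$. Rule (3) is used at most once and adds at most
$2b_d(t)$.
\end{proof}

\subsection{The lower bound for routers}

A router may branch on the words it receives, so the groups depend on the
data. We deal with this by recording everything which is watched.

\begin{proposition}\label{prop-lower}
If $G$ has a one-round router of order $d$ and latency $t$, then
$w(G)\le24\,b_d(t)$.
\end{proposition}

\begin{proof}
Write $b=b_d(t)$. By~\eqref{eq-sep} it suffices to separate each set $U$
of vertices by deleting at most $12b$ vertices. If $|U|\le2$ delete $U$,
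so suppose $|U|\ge3$.

Consider the period from time $t_0$ to time $t_0+t$. Its first state $K$
does not depend on the words, except that they are written in the terms of
the clients. Give weight $1/|U|$ to the client in $K$ of each vertex of
$U$, and weight $0$ to all other occurrences. Carry out the construction
of Section~\ref{sec-thread}, always from the same vertex of $K$. This
vertex is not a client, since clients are leaves of weight at most $1/3$.
Settle all other choices by preferring the left component. Name each
group and each marked channel by the way in which it arose.

The \emph{transcript} of the run has one letter for each tick and each
channel watched at it, listed by tick and then by name. The letter is $0$
if the channel carries no communication, the number $1,\dots,q$ of the
value if it carries a value, and $1$ if it carries any other
communication. A transcript has at most $3b$ letters, so there are at most
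$(q+2)^{3b}\le q^{6b}$ transcripts.

We claim, by induction on the ticks, that
\begin{enumerate}[(i)]
\item the transcript determines the thread, the merging of the groups, the
names and types of the marked channels, and for each end of such a channel
whether it lies on the thread or, if not, in which group;
\item the transcript and the words supplied by the clients in a group
determine the whole history of that group.
\end{enumerate}
For (i), every channel of the thread is marked, so the letters tell us
whether the thread communicates and what it receives. They also tell us
which marked channels communicate, and the types then give their
successors. The weights compared in rule (2) depend only on the earlier
mergers. For (ii), take a connection which meets the group. If it lies
inside the group, then the state of the group decides what happens on it.
Otherwise each stretch of it inside the group adjoins a marked channel. If
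that channel is watched, its letter says what happens, and if not, nothing
happens. A process which enters a group from the thread is known by (i).
This proves the claim.

Let $G$ have $m$ edges, so that there are $q^{2m}$ ways to assign words to
the directed edges. Some set $Z$ of at least $q^{2m-6b}$ assignments share
one transcript. By (i) they all divide the clients, and hence the vertices
of $G$, into the same final groups. Let $R$ be a union of these groups,
and let $e(R)$ be the number of edges with just one end in $R$. By (ii),
within $Z$ the words which $R$ supplies determine the words which $R$
receives. The router is correct, so the latter include the words on the
$e(R)$ directed edges entering $R$. Thus $|Z|\le q^{2m-e(R)}$, and
$e(R)\le6b$.

If $R$ is a uniformly random union of groups, then an edge between
different groups is counted in $e(R)$ with probability $1/2$. So there are
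at most $12b$ such edges. Delete one end of each. Every remaining
component lies in one group, and so contains at most half of $U$.
\end{proof}

By Lemma~\ref{lem-band}(c) this gives the lower bound in
Theorem~\ref{thm-latency}.

\subsection{The treewidth of a period}

\begin{proposition}\label{prop-window}
In an implementation of order $d$, let $H$ be the graph formed by the
gates applied during a period of $t$ ticks and the wires between them.
Then $w(H)\le6\,b_d(t)$.
\end{proposition}

\begin{proof}
Given a non-empty set $U$ of these gates, put weight $1/|U|$ on the
occurrence which applies each of them, and form the thread and the groups.
Delete from $H$ each gate applied by the thread, and each gate which
produced a message passing along a watched channel. By
Lemma~\ref{lem-thread} at most $3b_d(t)$ gates are deleted.

A message produced by a remaining gate starts in a group. It moves only
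from a process to its child, or along channels with both ends in one
group. So each remaining wire joins two gates in the same final group, and
each component contains at most half of $U$. Now use~\eqref{eq-sep}.
\end{proof}

\section{Permuting messages}\label{sec-perm}

We now show that a proof of order $d$ can rearrange $N$ messages in any
prescribed way in time $O(\rho_d(N))$. The messages are stored in a tree
of processes, and the work is done by passing the channels of that tree.

\subsection{Bundles and arrays}

An \emph{item} is a message or a channel. A process \emph{holds} an item
of type $A$ if it has a message of that type. It holds an item of type $Y$
if it has a channel of type $Y^*$, so that the other end provides $Y$. Let
message types have order $-1$. A process sends an item along a channel
$\alpha$ by a put or, if the item is a channel $\gamma$, by the fork
\[
\alpha[\beta\mapsto\beta=\gamma,\ \alpha\mapsto s].
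\]
It receives one by a get or a split. A channel which carries only items of
order $j$, in either direction, has order $j+1$.

A \emph{bundle} is a channel whose provider sends a list of items and then
ends. The provider is said to \emph{pack} the bundle. The holder
\emph{unpacks} it by receiving the items and closing the channel. A
process \emph{calls} a term by means of a cut: it hands over some items
and afterwards holds the item which the term provides. This takes one
tick.

Packing will always be done by a process which has nothing else left to
do, called for the purpose if necessary, so it never holds up other work.
A bundle becomes \emph{ready} when only the packing remains. A ready
bundle of $k$ items is unpacked in $k+1$ ticks.

An \emph{array} of height $0$ is a message. An array of height $h\ge1$ and
\emph{width} $k$ is a bundle of at most $k$ arrays of height $h-1$ and
width $k$, which are its \emph{rows}. It has order $h-1$ and room for
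$k^h$ messages. It is \emph{full} if each of its bundles has exactly $k$
items, and \emph{complete} when all its bundles are ready. The outermost
bundle has \emph{depth} $0$, its rows have depth $1$, and so on. The
shapes of all arrays below are fixed in advance, so their types are too.

\subsection{Permuting two levels}

\begin{lemma}\label{lem-two}
There is a constant $c_1$ with the following property. Let $k$ be a power
of two, and let $k^2$ items of order $j$ be given as a bundle of $k$ rows,
each a bundle of $k$ items. For every permutation of the items there is a
term of order $j+2$ which provides the permuted bundle of rows without
acting on the items. If it has been called and the $k+1$ given bundles are
ready by time $\tau$, then the $k+1$ new bundles are ready by time
$\tau+c_1k$.
\end{lemma}

\begin{proof}
For $k=1$ use the identity. Otherwise divide the old rows into $k/2$
pairs, and the new rows likewise. Draw an edge for each item from its old
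pair to its new pair. This bipartite multigraph is $2k$-regular, so by
K\"onig's theorem it is a union of $2k$ perfect matchings. Hence the items
can be given four colours so that every pair, old or new, has exactly
$k/2$ items of each colour. The term proceeds as follows.
\begin{enumerate}[(a)]
\item It unpacks the outer bundle and calls a helper on each old pair. The
helper unpacks its two rows, packs one short row for each colour, and
provides the bundle of these four.
\item It unpacks the bundles of the helpers. For each colour it packs the
$k/2$ short rows and calls the term for $k/2$, so as to obtain one short
row for each new pair.
\item It unpacks the four results and calls a helper for each new pair.
The helper unpacks its four short rows, packs the two new rows, and
provides the bundle of these two.
\item It unpacks the bundles of these helpers and packs the $k$ new rows.
\end{enumerate}
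Every bundle here is a bundle of items or a bundle of such bundles, so the
order is $j+2$. Outside the four recursive calls, which run concurrently,
the term and each helper perform $O(k)$ actions, and the helpers do not
wait for one another. So the time for $k$ exceeds the time for $k/2$ by
$O(k)$, and the total is $O(k)$.
\end{proof}

\subsection{Waves}

Let $k$ again be a power of two. A \emph{wave} of height $h$ is a term
which takes a full array of height $h$ and width $k$ to another. A wave of
height $1$ unpacks its bundle and packs the messages in some order. A wave
of height $h\ge2$ calls a term from Lemma~\ref{lem-two} on the two outer
levels, unpacks the resulting outer bundle, calls a wave of height $h-1$
on each row, and packs the results. Different rows may get different
waves. A wave of height $h$ has order $h-1$.

The point of waves is that one may follow closely behind another. Put
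$c=c_1+4$.

\begin{lemma}\label{lem-wave}
Suppose that a wave has been called by time $\tau+ck$, and that for each
$i$ the bundles of depth $i$ in its input are ready by time
$\tau+ck\max(i,1)$. Then the bundles of depth $i$ in its output are ready
by time $\tau+ck(i+2)$.
\end{lemma}

\begin{proof}
We use induction on the height. Height $1$ is clear, as $k+1\le ck$. For a
greater height, the bundles of depths $0$ and $1$ are ready by time
$\tau+ck$. After at most $1+c_1k+(k+1)+k\le ck$ further ticks, the
permuted rows are ready, the smaller waves have been called, and the outer
bundle of the output is ready. This settles $i=0$.

A bundle of depth $i\ge1$ in the input of a smaller wave had depth $i+1$
in the original input. So the smaller waves satisfy the hypothesis with
$\tau+ck$ in place of $\tau$. Their output bundles of depth $i$, which
have depth $i+1$ in the whole output, are therefore ready by time
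$\tau+ck(i+3)$.
\end{proof}

\begin{proposition}\label{prop-perm}
Suppose that a process holds at most $a$ complete arrays of height $h$ and
width $k$. It can redistribute their messages in any prescribed way into at
most $a$ arrays of that height and width, using only types of order $h-1$,
so that the new arrays are complete within $O(ahk)$ ticks.
\end{proposition}

\begin{proof}
Suppose first that there is one full array and that $k$ is a power of two.
A position in the array is a string of $h$ digits in base $k$, the first
digit naming the row. Every permutation of the positions is a composite of
$2h-1$ permutations which change only the digit numbered
\[
1,\ 2,\ \dots,\ h-1,\ h,\ h-1,\ \dots,\ 2,\ 1
\]
respectively, in a way which may depend on the other digits~\cite{B}.
Indeed, join the last $h-1$ digits of each position to those of its
destination, and split this $k$-regular bipartite multigraph into $k$
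perfect matchings. Set the first digit to the number of the matching,
permute the other digits by induction, and then correct the first digit.

For any $j$, one wave can move the first digit to place $j$, by exchanging
places $1$ and $2$, then $2$ and $3$, and so on. At height $1$ the same
wave can apply any permutation which changes only the last place. So $h$
waves, each moving the first digit to the end, perform the first $h$
factors and restore the order of the digits. Next, $h-1$ waves reverse the
digits, $h$ more perform the remaining factors, and $h-1$ more reverse the
digits again. The process calls these waves one after another, without
waiting, each on the output of the last. By Lemma~\ref{lem-wave} each lags
at most $2ck$ ticks behind its predecessor. There are fewer than $4h$ of
them, so the final array is complete within $O(hk)$ ticks.

In general let $k'$ be the least power of two with $k'\ge ak$. Unpack the
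outer bundles and pack all their rows as one array. Pad this to a full
array of width $k'$ with unit messages, permute it, trim away the padding,
and divide the rows among the required arrays. To pad, a term unpacks its
bundle, if it has one, calls a padding term for each of the $k'$ rows,
present or missing, and packs the results. To trim, a term unpacks its
bundle and calls a trimming term on each row, the unwanted rows being
trimmed to the empty bundle. It then closes the unwanted rows and packs the
others. At height $1$ these terms create or drop unit messages. Both take
$O(k')$ ticks for each level.
\end{proof}

\subsection{Routers}

We use the following theorem of Distel and Wood~\cite[Theorem~2]{DW}. The
vertices of $G$ can be divided into parts of size at most $18\Delta w(G)$,
indexed by the nodes of a tree $\mathcal T$ with degrees at most
$6\Delta$, so that every edge of $G$ lies within a part or joins two parts
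which are adjacent in $\mathcal T$.

\begin{proposition}\label{prop-upper}
Both $\lambda_d(G)$ and $\sigma_d(G)$ are $O(\rho_d(w(G)))$, with a
constant which depends only on $\Delta$.
\end{proposition}

\begin{proof}
Let $N=18\Delta w(G)$, let $h\le d+1$ attain the minimum in $\rho_d(N)$,
and put $k=\lceil N^{1/h}\rceil$. Then $hk=O(\rho_d(w(G)))$. For each part
take a rooted tree of processes with one leaf for each vertex of the part,
in which the leaves have depth $h$ and each process has at most $k$
processes directly below it. Join the roots along the edges of
$\mathcal T$. The result is a tree, so it can be set up by cuts. The leaf
for $v$ holds $\alpha_v$, and one root holds $\omega$.

Colour the edges of $G$ properly with $2\Delta$ colours, and those of
$\mathcal T$ properly with $6\Delta$ colours. Give each edge of $G$ a
second colour, namely that of the edge of $\mathcal T$ over which it lies,
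or an extra colour if it lies within a part. In each round the leaves get
their words, then there is one \emph{pass} for each of the $O(\Delta^2)$
pairs of colours, and then the leaves put their answers. A pass has four
stages.
\begin{enumerate}[(a)]
\item Each leaf which has an edge with these colours sends up its word for
that edge. Each process between the leaves and the root packs the items it
receives and sends up the resulting array.
\item Roots which are joined by an edge of the second colour exchange all
their items, one at a time. Every root now holds the rows of an array which
contains exactly the words of this pass addressed to its own part.
\item Each root packs this array, rearranges it by
Proposition~\ref{prop-perm} so that each word is in the position of its
addressee, and unpacks it.
\item The rows are sent down and unpacked, level by level, until the words
reach the leaves.
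\end{enumerate}
Stages (a) and (d) take $O(k)$ ticks for each level, stage (b) takes
$O(k)$, and stage (c) takes $O(hk)$. So a round takes $O(hk)$ ticks. The
channels of the fixed tree carry arrays of height at most $h-1$, so they
have order $h-1\le d$, as does everything else. After the last round the
channels are closed, working inwards towards $\omega$.

This is a router of the required latency. It never inspects or copies a
message. So if the leaf for $v$ applies the gate $g_{v,i}$ between rounds,
instead of talking to a client, we obtain an implementation of $C(G,T)$.
\end{proof}

Together with Proposition~\ref{prop-lower} this proves
Theorem~\ref{thm-latency}.

\section{The long run}\label{sec-long}

\subsection{Fronts}

Fix an implementation of $C(G,T)$ of order $d$ which has applied all the
gates by time $S$. Let $f_\tau(v)$ be the number of gates at $v$ applied
by time $\tau$. The wires force $f_\tau(v)$ to rise by at most one in each
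tick, and to differ by at most one between adjacent vertices. The
\emph{advance} of $v$ in a period is the rise of $f_\tau(v)$ during it. The
advances of two vertices differ by at most twice their distance.

Write $P_m$ for the path with $m$ vertices and $\bx$ for the cartesian
product of graphs.

\begin{lemma}\label{lem-sheet}
If every vertex of a set $U$ advances by at least $2m$ in a period of $t$
ticks, then $w(G[U]\bx P_m)\le6\,b_d(t)$.
\end{lemma}

\begin{proof}
Let $f$ be the value of $f_\tau$ at the start of the period. For $u\in U$
and $1\le j\le m$, the gates at $u$ in rounds $f(u)+2j-1$ and $f(u)+2j$
are applied in the period. Contract the wire between them to a vertex
$(u,j)$. Clearly $(u,j)$ is adjacent to $(u,j+1)$. If $u,v\in U$ are
adjacent and $f(v)\in\{f(u),f(u)+1\}$, then $(v,j)$ contains the gate at
$v$ in round $f(u)+2j$, so it is adjacent to $(u,j)$. Thus $G[U]\bx P_m$
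is a minor of the graph in Proposition~\ref{prop-window}.
\end{proof}

We shall twice use the following averaging argument. If an integer
quantity rises from $0$ to $T$ in $S$ ticks, by at most one in each tick,
and $1\le r\le T$, then it rises by $r$ in some period of at most
$S/\lfloor T/r\rfloor\le2rS/T$ ticks.

\subsection{Expanders}

\begin{proposition}\label{prop-exp}
If $G$ is an $\varepsilon$-expander with $n$ vertices, then
$\sigma_d(G)=\Omega(\rho_d(n))$, with a constant which depends only on
$\varepsilon$.
\end{proposition}

\begin{proof}
First, $w(G)\ge\varepsilon n/4$. For if deleting fewer than $n/4$ vertices
leaves components of size at most $n/2$, then some union of components has
size between $n/4$ and $n/2$, and all its outside neighbours have been
deleted.

Let $M_\tau$ be the $\lceil n/2\rceil$-th smallest value of $f_\tau$. For
$j\ge1$ the set where $f_\tau\ge M_\tau+j$ has at most $n/2$ members, and
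it contains the set where $f_\tau\ge M_\tau+j+1$ together with its
neighbours. So these sets shrink by a factor of $1+\varepsilon$ at each
step, and the same holds below $M_\tau$. Hence there is an integer $k$,
depending only on $\varepsilon$, such that $|f_\tau-M_\tau|\le k$ at all
but $\varepsilon n/16$ vertices.

For large $T$, the median $M_\tau$ rises by $2k+2$ in some period of
$t\le(4k+4)S/T$ ticks. All but $\varepsilon n/8$ vertices advance by at
least $2$ in this period. Lemma~\ref{lem-sheet} with $m=1$ gives
$6b_d(t)\ge w(G)-\varepsilon n/8\ge\varepsilon n/8$. By
Lemma~\ref{lem-band}(c), $\rho_d(n)=O(t)=O(S/T)$.
\end{proof}

With Proposition~\ref{prop-upper} this proves Theorem~\ref{thm-slow}(a).

\subsection{Tiling a mesh}

On a mesh we hide the latency by cutting the circuit into tiles at every
scale. The tiles lean, so that a tile receives from its neighbours on one
side and sends to those on the other. It can therefore be given all its
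inputs in one array and left to run alone.

\begin{proposition}\label{prop-tile}
Suppose that there is a map $p$ from the vertices of $G$ to
$\{0,\dots,L-1\}^D$ which is at most $\kappa$-to-one, and under which
adjacent vertices differ by at most one in each coordinate. Then
$\sigma_d(G)$ is $O(1)$ if $d\ge D$, is $O((\log L)^3)$ if $d=D-1$, and is
$O(L^{D/(d+1)-1})$ if $d<D-1$. The constants depend only on $D$ and
$\kappa$.
\end{proposition}

\begin{proof}
\emph{The scales.} Put $h=\min(d,D)+1$ and $\gamma=D/h$. The three cases
are $\gamma<1$, $\gamma=1$, and $\gamma>1$. Let $\ell_j=2^j$, and let $J$
be least with $\ell_J\ge L$. For $0\le j\le J$ let $\theta_j$ be the
largest power of two which does not exceed
\[
\ell_j^{(1+\gamma)/2}\quad\text{if }\gamma<1,\qquad
\max\big\{1,\ \ell_j(\ell_j/\ell_J)^{(\gamma-1)/2}\big\}\quad
\text{if }\gamma\ge1.
\]
Then $\theta_0=1$ and $\theta_j\le\ell_j$, and the ratios
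$m_j=\theta_{j+1}/\theta_j$ are bounded positive integers. Put
\[
\Lambda=1+\sum_{j\le J}\theta_j/\ell_j,\qquad
E=\sum_{j\le J}\ell_j^\gamma/\theta_j.
\]
If $\gamma<1$ both are $O(1)$. If $\gamma=1$ both are $O(\log L)$. If
$\gamma>1$ then $\Lambda=O(1)$ and $E=O(L^{\gamma-1})$. So it suffices to
show that $\sigma_d(G)=O(\Lambda^{1+\gamma}E)$.

\emph{The tiles.} Place the gate $g_{v,i}$ at the lattice point
$(i,z)\in\mathbb Z\times\mathbb Z^D$, where $z=p(v)+(i,\dots,i)$. Every
wire then has a displacement $(1,y)$ with $y\in\{0,1,2\}^D$. For any
lattice point $(i,z)$ let $z_j=\lfloor z/\ell_j\rfloor$, taken
coordinatewise, let $|z_j|$ be the sum of its coordinates, and put
\[
\psi_j=i+\sum_{r<j}\theta_r|z_r|.
\]
A \emph{tile} of level $j$ is the set of all points with given values of
$z_j$ and $\lfloor\psi_j/\theta_j\rfloor$. Its \emph{phase} is
\[
\varphi_j=\lfloor\psi_j/\theta_j\rfloor+|z_j|
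=\lfloor\psi_{j+1}/\theta_j\rfloor.
\]
Tiles have three properties.
\begin{enumerate}[(1)]
\item A wire between different tiles of level $j$ strictly increases the
phase. This is because $\psi_j$ and the coordinates of $z_j$ do not
decrease in any direction $(1,y)$.
\item A tile of level $0$ is a point. A tile of level $j+1$ is a union of
tiles of level $j$, with $2^D$ of them in each of $m_j$ consecutive
phases. This is because $z_{j+1}=\lfloor z_j/2\rfloor$ and
$\lfloor\psi_{j+1}/\theta_{j+1}\rfloor=\lfloor\varphi_j/m_j\rfloor$.
\item Only $O((\Lambda\ell_j)^D)$ wires enter or leave a tile of level $j$.
Indeed, on the tile $z$ stays in a cube of side $\ell_j$, so $|z_r|$
varies by at most $D\ell_j/\ell_r$, and so $i$ varies by at most
$D\Lambda\ell_j$. Hence $O((\Lambda\ell_j)^D)$ lattice lines with direction
$(1,y)$ meet the tile. By the monotonicity in (1), each meets it in an
interval, and each step along a line carries at most $\kappa^2$ wires.
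\end{enumerate}

\emph{The terms.} For each tile we build a term which takes an array of
the messages entering the tile, applies the gates of the tile, and provides
an array of the messages leaving it. All arrays have height $h$, so the
order is $h-1\le d$. We choose them to have no empty inner bundles. By (2)
and (3), a width $k_j=O((\Lambda\ell_j)^\gamma)$ gives room for all the
messages which enter or leave a tile of level $j$ or any of its subtiles of
level $j-1$. Let $S_j$ bound the time from the moment when the term has
been called and its input is complete to the moment when its output is
complete.

At level $0$ there are boundedly many gates and wires, so $S_0=O(1)$. The
term for a tile of level $j+1$ keeps an array of waiting messages and takes
its $m_j$ phases in order. For each phase it redistributes the waiting
messages and the outputs of the previous phase into the inputs of the $2^D$
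subtiles and a new array of waiting messages. By (1) all these inputs are
available. It then calls the terms for the subtiles, which run
concurrently. A final redistribution gives its output. By
Proposition~\ref{prop-perm},
\[
S_{j+1}\le m_jS_j+O(k_{j+1}),\qquad\text{whence}\qquad
S_J/\theta_J=O\Big(\sum_{j\le J}k_j/\theta_j\Big)=O(\Lambda^\gamma E).
\]

\emph{The program.} The program treats the phases of level $J$ in the same
way. If one gate is at least $2L$ rounds later than another, then it has
larger $z$ in every coordinate. Its value of $\psi_{J+1}$ is then larger by
at least $2L>\theta_J$, and so its phase is later. Hence the gates of any
one phase lie in a box of side $O(L)$, and occupy $O(1)$ tiles. For the
same reason, the wires from gates of phase at most $\varphi$ to gates of
phase greater than $\varphi$ lie in a box of side $O(L)$. They use at most
one step of each lattice line, so there are $O(L^D)$ of them. Each phase
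therefore takes $S_J+O(k_J)=O(\theta_J\Lambda^\gamma E)$ ticks.

At every gate $0\le\psi_{J+1}\le D\Lambda(T+L)$, so there are at most
$1+D\Lambda(T+L)/\theta_J$ phases. Multiplying, dividing by $T$, and
letting $T$ grow gives $\sigma_d(G)=O(\Lambda^{1+\gamma}E)$.
\end{proof}

\subsection{Meshes of too high a dimension}

It remains to prove the lower bounds for $G=[L]^D$ when $d\le D-1$. We
first recall the standard estimate that, for $1\le m\le r$,
\[
w([r]^D\bx P_m)\ge r^{D-1}m/(2D+2).
\]
This graph has $N=r^Dm$ vertices. Join each ordered pair of them by the
path which corrects the coordinates one after another. A vertex lies on at
most $(D+1)Nr$ of these paths, while a set whose deletion leaves components
of size at most $N/2$ must meet at least $N^2/2$ of them. The estimate
follows by~\eqref{eq-sep}.

Put $c_0=12(D+1)$. By Lemmas~\ref{lem-sheet} and~\ref{lem-band}(b), if
every vertex in a subcube of side $r$ advances by at least $2m$ in $t$
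ticks, where $1\le m\le r$, then
\begin{equation}\label{eq-mesh}
r^{D-1}m\le c_0\,t^{d+1}.
\end{equation}

\begin{proposition}\label{prop-super}
We have $\sigma_d([L]^D)=\Omega(L^{D/(d+1)-1})$.
\end{proposition}

\begin{proof}
For large $T$, a given vertex advances by $(2D+2)L$ in some period of
$t\le(4D+4)LS/T$ ticks. Every vertex is within distance $DL$ of it, and so
advances by at least $2L$. Now~\eqref{eq-mesh} with $r=m=L$ gives
$L^D\le c_0t^{d+1}$.
\end{proof}

When $d=D-1$ this says nothing, and no single scale will do. Instead we
show that at every scale some region has to pause, so that some other
region has to go faster than the average. The \emph{speed} of a vertex in a
period is its advance divided by the number of ticks. It is at most $1$.
Given $0<p\le1$, put
\[
a=\lfloor16c_0/p\rfloor+1,\qquad\eta=\Big(\frac p{8Da}\Big)^D,\qquad
\delta=\frac{\eta p}4,\qquad k=\lceil2Da/\delta\rceil.
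\]

\begin{lemma}\label{lem-inc}
Let $d=D-1\ge1$, and let $t$ be an integer with $8/p\le t\le L/a$. If some
vertex has speed $x\ge p$ in a period of $kt$ ticks, then some vertex has
speed at least $x+\delta$ in a period of $t$ ticks.
\end{lemma}

\begin{proof}
Take a subcube $Q$ of side $at$ which contains the given vertex. In the
long period every vertex of $Q$ has speed at least $x-2Da/k\ge x-\delta$.
Divide that period into $k$ periods of $t$ ticks. In one of them the mean
speed over $Q$ is at least $x-\delta$. From now on speeds refer to this
period.

If every speed in $Q$ were at least $p/4$, then~\eqref{eq-mesh} would apply
with $r=at$ and $m=\lfloor pt/8\rfloor\ge pt/16$. This would give
$a^{D-1}\le16c_0/p<a$, which is impossible. So some $u\in Q$ has speed less
than $p/4$. Every vertex within distance $pt/8$ of $u$ then has speed less
than $p/2$, and so less than $x-p/2$. These vertices include a subcube of
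$Q$ of side $\lceil pt/(8D)\rceil$, which is at least a fraction $\eta$ of
$Q$. If all speeds in $Q$ were less than $x+\delta$, the mean would be less
than $x+\delta-\eta p/2=x-\delta$, a contradiction.
\end{proof}

\begin{proposition}\label{prop-crit}
For $D\ge2$ we have $\sigma_{D-1}([L]^D)=\Omega((\log L)^{1/(2D+2)})$.
\end{proposition}

\begin{proof}
Let $s=2\sigma_{D-1}([L]^D)$ and $p=1/(2s)$, and put $t=\lceil8/p\rceil$
and $n=\lceil1/\delta\rceil$. Take $T\ge tk^n$ so large that there is an
implementation with $S\le sT$. As $S\ge T$, its run is covered by at most
$2S/(tk^n)$ periods of $tk^n$ ticks. In one of these a given vertex has
speed at least $T/(2S)\ge p$.

If $atk^n\le L$, then $n$ applications of Lemma~\ref{lem-inc} produce a
speed of at least $p+n\delta>1$. Therefore $L<atk^n$. Here $a$ and $t$ are
$O(s)$, while $n=O(s^{2D+1})$ and $k=O(s^{2D+2})$. Hence
$\log L=O(s^{2D+2})$.
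\end{proof}

Propositions~\ref{prop-tile}, \ref{prop-super}, and~\ref{prop-crit} prove
Theorem~\ref{thm-slow}(b).

\section{Conclusion}

The price of writing a network as a proof is set by the treewidth of the
network and the order of the proof. In real time the price is known, up to
a constant factor, for every network of bounded degree and every order. In
the long run it can be avoided on a mesh exactly when the order reaches the
dimension, and it cannot be avoided on an expander. One consequence for
language design is that the tensor and par matter even to programs which
only ever exchange values with the outside world: any bound on their
nesting costs a polynomial factor in parallel time.

Several questions remain. We have not found the exponent of the logarithm
for a mesh at the critical order $D-1$. Nor have we found a graph invariant
which gives the slowdown of every network, as treewidth gives its latency.
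Lemma~\ref{lem-sheet} suggests where to look for one. Finally, we have
counted only time, and have written a separate finite proof for each
network and number of rounds. It would be useful to know how much of this
speed is retained by a single recursive program which is given the network
as data.

\begin{thebibliography}{99}

\bibitem{A} S. Abramsky, \emph{Proofs as processes}, Theoret. Comput. Sci.
135 (1994), 5--9.

\bibitem{BS} G. Bellin and P. J. Scott, \emph{On the $\pi$-calculus and
linear logic}, Theoret. Comput. Sci. 135 (1994), 11--65.

\bibitem{B} V. E. Bene\v s, \emph{Mathematical Theory of Connecting
Networks and Telephone Traffic}, Academic Press, 1965.

\bibitem{BR} G. E. Blelloch and M. Reid-Miller, \emph{Pipelining with
futures}, Theory Comput. Syst. 32 (1999).

\bibitem{CPe} L. Caires and J. A. P\'erez, \emph{Multiparty session types
within a canonical binary theory, and beyond}, FORTE 2016.

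\bibitem{CPf} L. Caires and F. Pfenning, \emph{Session types as
intuitionistic linear propositions}, CONCUR 2010.

\bibitem{CLMSW} M. Carbone, S. Lindley, F. Montesi, C. Sch\"urmann, and
P. Wadler, \emph{Coherence generalises duality: a logical explanation of
multiparty session types}, CONCUR 2016.

\bibitem{CaMPL} J. R. B. Cockett, D. K. Hashimoto, A. Little Berg, and
P. V. Srinivasan, \emph{Categorical Message Passing Language (CaMPL):
syntax and semantics}, arXiv:2609.24436 (2026).

\bibitem{CP} J. R. B. Cockett and C. Pastro, \emph{The logic of message
passing}, Sci. Comput. Program. 74 (2009), 498--533; arXiv:math/0703713.

\bibitem{DG} O. Dardha and S. J. Gay, \emph{A new linear logic for
deadlock-free session-typed processes}, FoSSaCS 2018.

\bibitem{DP} O. Dardha and J. A. P\'erez, \emph{Comparing deadlock-free
session typed processes}, arXiv:1508.06707 (2015).

\bibitem{DHP} A. Das, J. Hoffmann, and F. Pfenning, \emph{Parallel
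complexity analysis with temporal session types}, ICFP 2018;
arXiv:1804.06013.

\bibitem{DW} M. Distel and D. R. Wood, \emph{Tree-partitions with small
bounded degree trees}, arXiv:2210.12577.

\bibitem{EFW} A. Eskin, D. Fisher, and K. Whyte, \emph{Coarse
differentiation of quasi-isometries I}, Ann. of Math. 176 (2012).

\bibitem{HW} D. J. Harvey and D. R. Wood, \emph{Parameters tied to
treewidth}, J. Graph Theory 84 (2017); arXiv:1312.3401.

\bibitem{HP} B. van den Heuvel and J. A. P\'erez, \emph{A decentralized
analysis of multiparty protocols}, Sci. Comput. Program. 222 (2022);
arXiv:2101.09038.

\bibitem{IT} F. Irigoin and R. Triolet, \emph{Supernode partitioning},
POPL 1988.

\bibitem{K} R. R. Koch, F. T. Leighton, B. M. Maggs, S. B. Rao,
A. L. Rosenberg, and E. J. Schwabe, \emph{Work-preserving emulations of
fixed-connection networks}, J. ACM 44 (1997), 104--147.

\bibitem{KMP} W. Kokke, F. Montesi, and M. Peressotti, \emph{Better late
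than never: a fully-abstract semantics for classical processes}, POPL 2019.

\bibitem{L} L. Lamport, \emph{The parallel execution of DO loops}, Comm.
ACM 17 (1974), 83--93.

\bibitem{P} N. Pippenger, \emph{Pure versus impure Lisp}, ACM Trans.
Program. Lang. Syst. 19 (1997), 223--238.

\bibitem{S} D. Sangiorgi, \emph{$\pi$-calculus, internal mobility, and
agent-passing calculi}, Theoret. Comput. Sci. 167 (1996), 235--274.

\bibitem{T} K. Terui, \emph{Proof nets and Boolean circuits}, LICS 2004.

\bibitem{Th} C. D. Thompson, \emph{Area-time complexity for VLSI}, STOC
1979.

\bibitem{TY} B. Toninho and N. Yoshida, \emph{Interconnectability of
session-based logical processes}, ACM Trans. Program. Lang. Syst. 40
(2018).

\bibitem{W} P. Wadler, \emph{Propositions as sessions}, J. Funct.
Programming 24 (2014), 384--418.

\end{thebibliography}

\end{document}
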